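\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\en}[1]{\|#1\|_{\rm en}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tP}{\widetilde P}
\newcommand{\tq}{\widetilde q}
\newcommand{\Hl}{H^{\rm loc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Threshold Resonances and Asymptotically Conic Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

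\begin{abstract}
Let a conic singularity be resolved by gluing in an asymptotically conic space $Z$ at
scale $\ep$, and let $\Delta_\ep$ be a uniformly semibounded family of Laplace type
operators on the resolution. We give necessary and sufficient conditions for the heat
kernel of $\Delta_\ep$ to be polyhomogeneous as $\ep\to0$, jointly in both space
variables and down to $t=0$. The dimension is any $n\ge2$, the cones need not be exact,
and the model operator on $Z$ may have both resonances and $L^2$ nullspace. Under the
same conditions we obtain complete expansions for clusters of eigenvalues. For the Hodge
Laplacian the answer is topological. Its heat kernel is always polyhomogeneous when $n$ is
odd. When $n$ is even and $Z$ is oriented with cross section $Y$, it fails to be so on
$p$-forms exactly when $|p-n/2|\le1$ and $H^{n/2-1}(Z)\to H^{n/2-1}(Y)$ is not onto.
The proof combines matched expansions with a variational estimate for a finite determinant.
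\end{abstract}

\section{Introduction}

If compact manifolds converge with a lower bound on Ricci curvature, the eigenvalues of
their scalar Laplacians converge, by Cheeger and Colding \cite{CC}, and so do their heat
kernels, by Ding \cite{Di}. Results for bundles, and complete expansions, require a more
rigid kind of degeneration. Following McDonald \cite{McD} and Degeratu and Mazzeo (see
\cite{Ma}), Rowlett \cite{R} studied \emph{asymptotically conic (ac) convergence}: the tip
of a conic manifold $M_0$ is replaced by an ac space $Z$ with the same cross section $Y$,
shrunk by a factor $\ep$. Her operators are $\nabla^*\nabla+\mathcal R$ with
$\mathcal R\ge0$, in dimension $n\ge3$. She obtained spectral convergence when the model
operator $\Delta_Z$ has no nullspace, and her main theorem asserts that the heat kernel has
a polyhomogeneous expansion as $\ep\to0$.

Sher \cite{Sh} questioned some details of that construction. By another method he proved
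that the scalar heat \emph{trace} is polyhomogeneous when the cones are exact. The Hodge
Laplacian is harder, since its curvature term has no sign and $\Delta_Z$ can have decaying
null solutions. Guillarmou and Sher \cite{GS} extended Sher's analysis to forms for exact
cones and odd $n$, assuming that the Laplacian on $\frac{n-1}2$-forms of $Y$ has no
spectrum in $[0,\frac34]$. This excludes resonances. Albin, Rochon and Sher \cite{ARS}
constructed the full heat kernel for McDonald's degeneration and its generalization to
wedges, assuming that the twisted Hodge Laplacian of the link has no spectrum in $[0,4]$.
Ann\'e and Takahashi \cite{AT} found the limit of the spectrum on forms without any such
assumption, but not expansions.

Here we determine exactly when the expansion exists. We work with \emph{Laplace families}
(Definition \ref{family}), which are Laplace type operators $\Delta_\ep\ge-C$ whose
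coefficients are smooth in the sense natural to the gluing. Let $\rho$ be the radial
variable on $Z$. A \emph{null solution} is a solution of $\Delta_Zu=0$.

\begin{definition}
The \emph{threshold conditions} are the following.
\begin{itemize}
\item[(T0)] Each homogeneous null solution of size $\rho^{-(n-2)/2}$ on the exact cone
over $Y$ is the leading term of a null solution on $Z$.
\item[(T1)] No null solution on $Z$ has a leading term of size exactly $\rho^{-n/2}$.
\item[(T2)] Each null solution which is $o(\rho^{-(n-2)/2})$, when cut off at
$\rho\sim1/\ep$ and transplanted to the glued manifold, has bounded Rayleigh quotient for
$\Delta_\ep$ as $\ep\to0$.
\end{itemize}
\end{definition}

Condition (T2) is automatic for exact gluings and for squares of Dirac type operators. All
three conditions are automatic for $\nabla^*\nabla+\mathcal R$ with $\mathcal R\ge0$ and
$n\ge3$. These facts are checked in Section 4.

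\begin{theorem}[Spectral convergence]\label{spec}
Let $\Delta_\ep$ be a Laplace family satisfying {\rm(T0)--(T2)}, with $n\ge2$. There is a
self-adjoint operator $\Delta_*$ with discrete spectrum on
$L^2(M_0)\oplus\ker_{L^2}\Delta_Z$ such that the $j$th eigenvalue of $\Delta_\ep$ tends to
the $j$th eigenvalue of $\Delta_*$ for every $j$. It extends the conic operator $\Delta_0$
on compactly supported sections, and it is the Friedrichs extension if no nonzero null
solution is $o(\rho^{-(n-2)/2})$. Every symmetric polynomial in the eigenvalues which tend
to a given limit is polyhomogeneous in $\ep$. In particular, an eigenvalue with a simple
limit is polyhomogeneous.
\end{theorem}

Our main result takes place on the heat space defined in Section 3.

\begin{theorem}[Heat kernel convergence]\label{heat}
Let $\Delta_\ep$ be a Laplace family, with $n\ge2$. Its heat kernel $H_\ep$ is
polyhomogeneous on the heat space if and only if {\rm(T0)}, {\rm(T1)} and {\rm(T2)} hold.
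In that case, locally uniformly as $\ep\to0$,
\begin{align*}
H_\ep(t,z,z')&\to e^{-t\Delta_*}(z,z') && (t>0,\ z,z'\text{ in the interior of }M_0),\\
\ep^nH_\ep(\ep^2t,z,z')&\to e^{-t\Delta_Z}(z,z') && (t>0,\ z,z'\in Z),
\end{align*}
and the heat trace is polyhomogeneous on the quadrant of $(\ep,\sqrt t)$ with its corner
blown up.
\end{theorem}

\begin{theorem}[The Hodge Laplacian]\label{hodge}
Let $\Delta_\ep$ be the Hodge Laplacian on $p$-forms.
\begin{enumerate}
\item If $n$ is odd, or if $|p-n/2|>1$, then $H_\ep$ is polyhomogeneous.
\item If $n$ is even, $|p-n/2|\le1$ and $Z$ is oriented, then $H_\ep$ is polyhomogeneous
if and only if the restriction $H^{n/2-1}(Z;\R)\to H^{n/2-1}(Y;\R)$ is onto.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.} Thus, for isolated cones in odd dimensions, the expansion needs
no Witt condition and no spectral gap. In even dimensions it can fail. For example, it
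fails on $1$-, $2$- and $3$-forms for every ac metric on $Z=\R^2\times S^2$. When the
threshold conditions fail we do not determine what replaces the expansion. Our heat space
differs from that of \cite{R}, and we use no result from that paper.

\medskip
Several ingredients are borrowed. Matched expansions across a neck are classical
\cite{MNP}, as is the reduction of a threshold problem to a finite matrix \cite{JK}. Our
energy norm is in the spirit of Carron \cite{Ca}. Logarithms at the rate $\rho^{-n/2}$
appear in \cite{AT}, and Guillarmou and Hassell \cite{GH} observed that a resonance can
make the low energy resolvent of $Z$ fail to be polyhomogeneous. What allows us to treat
all resonances together is that we never compute the finite matrix. Positivity bounds its
determinant above and below by the same monomial, and this forces its inverse to be
polyhomogeneous.

Sections 2 and 3 describe the geometry, and Section 4 contains the variational estimates.
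The resolvent is expanded in Section 5. The three theorems are proven in Sections 6, 7
and 8.

\section{Asymptotically Conic Convergence}

Let $M_0$ and $\bar Z$ be compact $n$-manifolds without closed components and with the same
boundary $Y$, which may be disconnected. Let $Z$ be the interior of $\bar Z$. Choose
boundary defining functions $x:M_0\to[0,1]$ and $r:\bar Z\to[0,1]$ which are collar
coordinates where they are at most $\frac12$, and which equal $1$ outside larger collars.
Put $Z_1=\{r=1\}$ and $\rho=1/r$.

The \emph{single space} $\cS$ is the union of the three charts
\[
\{(z,\ep):z\in M_0,\ x>2\ep\},\qquad \{(z,\ep):z\in Z,\ r>2\ep\},\qquad
[0,\tfrac12)_x\times[0,\tfrac12)_r\times Y,
\]
identified by $\ep=xr$ and restricted to $0\le\ep\le\ep_0$, with $\ep_0$ small. The third
chart is the \emph{neck}. The relation $xr=\ep$ extends $x$ and $r$ to $\cS$, where they
define the faces $\bar Z=\{x=0\}$ and $M_0=\{r=0\}$. For $\ep>0$ the level set $M_\ep$ is a
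closed manifold on which $\ep\le x\le1$. Let $\cV$ be the smooth vector fields on $\cS$
which annihilate $\ep$. On the neck they are generated by the fields on $Y$ and
$\partial_s=x\partial_x-r\partial_r$, where $s=\log x$. We also fix a smooth vector field
$D$ with $D\ep=\ep$.

\begin{definition}\label{family}
Let $g_\ep=x^2g_b$, where $g_b$ is a smooth positive definite form on $\cV$ equal to
$ds^2+g_Y$ at the corner $x=r=0$. Let $E$ be a Hermitian bundle glued from bundles on $M_0$
and $\bar Z$ which are pulled back from $Y$ on the collars. A \emph{Laplace family} is a
family of symmetric operators $\Delta_\ep$ on $E\to(M_\ep,g_\ep)$, with principal symbol
$|\xi|^2$, such that:
\begin{enumerate}
\item $P=x^{(n+2)/2}\Delta_\ep\,x^{-(n-2)/2}$ is a differential operator generated by $\cV$
with coefficients smooth on $\cS$;
\item at the corner, $P=-\partial_s^2+A$ for an operator $A$ on $Y$;
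\item $\Delta_\ep\ge-C$ with $C$ independent of $\ep$.
\end{enumerate}
\end{definition}

The Hodge Laplacian of $g_\ep$ is an example; its operator $A$ is computed in
\cite[\S2]{GS}. So is $\nabla^*\nabla+\mathcal R$ when $\nabla$ and $x^2\mathcal R\ge0$ are
smooth on $\cS$. The model operators are $\Delta_0=\lim\Delta_\ep$ on $M_0$ and
$\Delta_Z=\lim\ep^2\Delta_\ep$ on $Z$. They correspond to the restrictions $P_M$ and $P_Z$
of $P$ to the two faces.

Adding a constant to $\Delta_\ep$ affects none of our statements, so \emph{we assume
$\Delta_\ep\ge0$}. All norms, pairings and Sobolev spaces below refer to $g_b$, which has
uniformly bounded geometry. Then
\[
q(v)=\ip{Pv}{v}\ge0,
\]
and $\Delta_\ep$ is unitarily equivalent to $\Delta'=x^{-1}Px^{-1}$. Taking limits shows
that $P_Z$, $P_M$ and $A$ are nonnegative. We write $\gamma_j^2$, with $\gamma_j\ge0$, for
the eigenvalues of $A$. For real $\zeta$ we have the localization formula
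\begin{equation}\label{ims}
q(\zeta v)=\Re\ip{Pv}{\zeta^2v}+\big\||d\zeta|\,v\big\|^2 .
\end{equation}
Fix a cutoff $\chi$ equal to $1$ on $[0,\frac14]$ and supported in $[0,\frac12)$. The
symbol $\asymp$ denotes two-sided bounds, in the sense of forms for Hermitian matrices.

\section{Geometric Preliminaries}

\subsection{The heat space}

A point $(\ep,t,z,z')$ with $z,z'\in M_\ep$ and $0<t\le1$ has four \emph{scales}:
$\ep$, $x=x(z)$, $x'=x(z')$ and $h=\sqrt t$. Let $\cH_0$ be the compactification in which,
for each ordering of the scales, the largest scale and the ratios of consecutive scales are
boundary defining functions. For a nonempty set $I$ of scales put
\[
\eta_I=\frac{\text{largest scale in }I}{\text{smallest scale not in }I},
\]
with denominator $1$ if $I$ contains all four. Since $x,x'\ge\ep$, there are nine boundary
hypersurfaces $\{\eta_I=0\}$.

\begin{center}
\begin{tabular}{|l|l|}
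\hline
$I$ & Regime\\
\hline
$\{\ep\}$ & $t$ fixed, both points in $M_0$\\
$\{\ep,x\}$, $\{\ep,x'\}$, $\{\ep,x,x'\}$ & $t$ fixed, at least one point in $Z$\\
$\{\ep,x,x',h\}$ & $t\sim\ep^2$, both points in $Z$\\
$\{\ep,h\}$, $\{\ep,x,h\}$, $\{\ep,x',h\}$ & $t\sim\ep^2$, at least one point in $M_0$\\
$\{h\}$ & $t\to0$ with $\ep$ fixed\\
\hline
\end{tabular}
\end{center}

Where $\eta_I$ is small, let $V_I$ generate the simultaneous dilation of the scales in $I$.
Along its flow $z$ is a fixed point of $Z$ if $x\in I$, and a fixed point of $M_0$ if
$\ep\in I$ and $x\notin I$. The same applies to $z'$.

A section is \emph{polyhomogeneous} if it has joint expansions at the boundary in real
powers of the defining functions and nonnegative integer powers of their logarithms. We use
the standard characterization by radial vector fields \cite{Me1}. A section $U$ is
polyhomogeneous on $\cH_0$ if and only if there is $C$ such that, for every $I$ and $N$,
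some nonzero polynomial $b$ with real roots satisfies
\begin{equation}\label{phg}
\cD U=O\big((\ep h)^{-C}\big),\qquad
\cD\,b(V_I)U=O\big(\eta_I^N(\ep h)^{-C}\big)\quad\text{for small }\eta_I.
\end{equation}
Here $\cD$ is any product of $t\partial_t$, of $D$ acting on both points, and of elements of
$\cV$ acting on either point.

The singularity on the diagonal is local. Let $B(z')$ be the $g_b$-ball about $z'$ of a
fixed radius, so small that $\frac23x'\le x\le\frac32x'$ on it. The operators
$x'^2\Delta_\ep$ on these balls form a smooth family of Laplace type operators with
parameter $z'\in\cS$. Hadamard's construction \cite[Ch.~2]{BGV} and Borel's lemma therefore
give a kernel
\[
\Hl=t^{-n/2}e^{-d_\ep(z,z')^2/4t}\,a,\qquad \Hl|_{t=0}=\delta_{z'},\qquad
(\partial_t+\Delta_\ep)\Hl=x'^{-n-2}F^{\rm loc}.
\]
The sections $a$ and $F^{\rm loc}$ are smooth in $t/x'^2\ge0$, in $z'\in\cS$ and in the
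position of $z$ in $B(z')$. They are supported where $t\le x'^2$ and $z\in B(z')$, and
$F^{\rm loc}$ vanishes to infinite order at $t/x'^2=0$.

The \emph{heat space} is the parabolic blowup of $\cH_0$ along the diagonal of the face
$I=\{h\}$, which resolves the Gaussian. We say that $H_\ep$ is \emph{polyhomogeneous on the
heat space} if $H_\ep-\Hl$ is polyhomogeneous on $\cH_0$ and vanishes to infinite order at
that face.

\subsection{Expansions with parameters}

We often use \emph{interpolation}. If a function on a box of unit size is bounded by $c_0$,
and its derivatives of order at most $l$ are bounded by $c_1\ge c_0$, then its derivatives
of order $j\le l$ are $O(c_0^{1-j/l}c_1^{j/l})$.

Let $U(\eta)$, $0<\eta\le\eta_0$, take values in a normed space and depend on parameters,
among them $\ep_1\le1$ and $\Lambda\ge2$. Put $\ep=\ep_1\eta$. We call $U$ \emph{conormal}
if there is $C_0$ such that
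\[
(\eta\partial_\eta)^jU=O(\ep^{-C_0}\Lambda^{C(j)})\quad\text{for all }j,
\]
uniformly in the parameters. We call $U$ \emph{expandable} if in addition, for every $N$,
there is a nonzero polynomial $b$ with real roots, independent of the parameters, such that
$\eta^{-N}b(\eta\partial_\eta)U$ is conormal with the same $C_0$.

Integrating this ordinary differential equation gives an equivalent description. There is
an expansion
\[
U\sim\sum c_{\alpha l}\,\eta^\alpha\log^l\eta
\]
over a fixed index set, whose coefficients and differentiated remainders lose a fixed power
of $\ep_1^{-1}$ and arbitrary powers of $\Lambda$. In particular, products of expandable
families are expandable.

\begin{lemma}\label{inverse}
Let $U$ be scalar with $\Lambda^{-C}\le|U|\le\Lambda^C$. If $U$ is conormal, so is $1/U$.
If $U$ is expandable, so is $1/U$.
\end{lemma}

\begin{proof}
We suppress powers of $\Lambda$. By interpolation, every $(\eta\partial_\eta)^jU$ is
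$O(\ep^{-\delta})$ for every $\delta>0$. This gives the first claim.

If $U$ is expandable, then $b(\eta\partial_\eta)U$ and its derivatives are both
$O(\ep^{-\delta})$ and $O(\eta^N\ep^{-C_0})$. They are thus
$O(\eta^{\theta N}\ep^{-\delta-\theta C_0})$ for $0<\theta<1$, so $C_0$ can be taken
arbitrarily small. As the expansion is unique, its coefficients and remainders lose only
$\ep_1^{-\delta}$, for every $\delta$. Letting $\eta\to0$ with the parameters fixed shows
that $U=c_{00}+U_1$, where $|c_{00}|\ge\Lambda^{-C}$ and $U_1$ has only positive exponents.
Now use, for large $J$,
\[
\frac1U=\sum_{j<J}\frac{(-U_1)^j}{c_{00}^{j+1}}+\frac{(-U_1/c_{00})^J}{U}.\qedhere
\]
\end{proof}

\section{Analytic Preliminaries}

\subsection{Null solutions}

We need two facts about elliptic $b$-operators; see \cite{LM} and \cite[Ch.~5]{Me2}.
\begin{itemize}
\item[(B1)] If $\gamma\ne\pm\gamma_j$ for all $j$, then
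$P_Z:r^\gamma H^{m+2}\to r^\gamma H^m$ is Fredholm, and its range is the annihilator of
the nullspace in $r^{-\gamma}L^2$. This remains true after adding a symmetric finite rank
operator with kernel in $C_c^\infty$.
\item[(B2)] If $u\in r^\gamma L^2$ and $P_Zu$ is polyhomogeneous near $r=0$, then so is $u$.
Its exponents are found among those of $P_Zu$ and the $\pm\gamma_j>\gamma$, increased by
nonnegative integers. Each coefficient and remainder is bounded in terms of
$\|r^{-\gamma}u\|$ and finitely many seminorms of $P_Zu$ on a larger collar.
\end{itemize}
Each estimate in (B2) comes from interior regularity and finitely many shifts of a Mellin
contour. It is therefore uniform over bounded, uniformly elliptic families with the same
$A$. If a term $\lambda r^2$ is added to the operator, the constants grow at most
polynomially in $\lambda$. The same statement holds for $P_M$ at $x=0$.

From now on null solutions are normalized as solutions of $P_Z\psi=0$, so that
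$u=r^{(n-2)/2}\psi$. By (B2), a null solution which lies in $r^{-\delta}L^2$ for all
$\delta>0$ has the form
\begin{equation}\label{log}
\psi=e_0+e_1\log r+O(r^\gamma),\qquad e_0,e_1\in\ker A,\quad\gamma>0.
\end{equation}
Such error estimates always include $\cV$-derivatives. Let $\cN$ be the finite dimensional
space of null solutions which tend to zero. A nonzero $\psi\in\cN$ has leading term
$r^\nu e$ with $Ae=\nu^2e$, and we call $\nu>0$ its \emph{rate}. Let $\Theta$ be a
complement of $\cN$ in the bounded null solutions, normed by the boundary value $e_0$. The
threshold conditions now read:
\begin{itemize}
\item[(T0)] the boundary value map $\Theta\to\ker A$ is onto;
\item[(T1)] no element of $\cN$ has rate $1$;
\item[(T2)] $q(\chi(x)\psi)\le C\|x\chi(x)\psi\|^2$ for each $\psi\in\cN$, uniformly in $\ep$.
\end{itemize}

Choose a basis $\psi_1,\dots,\psi_d$ of $\cN$ adapted to the filtration by rate, with rates
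$\nu_i$. By unique continuation there are smooth $\phi_i$, supported in the interior of
$Z_1$, with $\ip{\psi_j}{\phi_i}=\delta_{ij}$ and $\phi_i\perp\Theta$. There is likewise a
projection $\pi$ onto $\Theta$ which kills $\cN$ and is given by pairing with smooth
sections supported in $Z_1$. On $M_\ep$ we multiply these sections by the smooth ratio of
volume densities, so that the pairings do not depend on $\ep$. Put
\[
\Phi c=\sum c_i\phi_i,\qquad \tP=P+\Phi\Phi^*,\qquad \tq(v)=q(v)+|\Phi^*v|^2 .
\]

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Suppose $P=B^*B$, with $B$ of first order, generated by $\cV$ and smooth on $\cS$.
This covers squares of Dirac type operators. Applying \eqref{ims} on $Z$ with cutoffs which
vary slowly in $\log r$, we find $B_Z\psi=0$ for each bounded null solution. If $\psi$ has
rate $\nu$, then $B(\chi(x)\psi)=O(xr^\nu)$, and (T2) follows.
\item For an exact gluing, $P=P_Z$ on $\{x<\frac12\}$, and (T2) follows directly from
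\eqref{ims}. It is not automatic in general. If some rate exceeds $\frac12$, adding
$\ep W$ to such a $P$, with $0\le W\in C_c^\infty(Z_1)$ suitably chosen, destroys it.
\item For $\nabla^*\nabla+\mathcal R$ with $\mathcal R\ge0$, the argument in the first remark
shows that $r^{(n-2)/2}\psi$ is parallel for $\psi\in\cN$. Hence $\cN=0$. Also
$A\ge(n-2)^2/4$, so all three conditions hold if $n\ge3$.
\end{enumerate}

\subsection{Energy estimates}

Define
\[
\en v^2=\int_{\rm neck}\big(|\partial_sv|^2+\ip{Av}v\big)\,ds\,dy+\|(x+r)v\|_{H^1}^2 .
\]
Integrating $\partial_sv$ gives
$\|v(s,\cdot)\|_{L^2(Y)}^2\le C(1+l(s))\en v^2$, where $l(s)$ is the distance from $s$ to
the nearer end of the neck. Since $x+r\asymp e^{-l(s)}$ and $A$ is elliptic,
\begin{equation}\label{hardy}
\|(x+r)^\delta v\|_{H^1}\le C_\delta\en v\qquad(\delta>0).
\end{equation}

\begin{lemma}\label{energy}
For every Laplace family, all small $\ep$ and every $\delta>0$,
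\begin{align}
\en v^2&\le C\big(\tq(v)+\|xv\|^2+|\pi v|^2\big),\label{ea}\\
\|x^\delta v\|^2&\le C_\delta\big(\tq(v)+\|xv\|^2\big).\label{eb}
\end{align}
\end{lemma}

\begin{proof}
If $v$ is supported in $\{x,r<a\}$, then $q(v)-\en v^2=O(\|(x+r)^{1/2}v\|_{H^1}^2)$, which
is $O(a^{1/2}\en v^2)$ by \eqref{hardy}. Fix $a$ small. Using G\aa rding's inequality where
$\max(x,r)\ge a/2$, and patching by \eqref{ims}, we obtain for all $v$
\begin{equation}\label{garding}
q(v)\ge c\en v^2-C\|(x+r)v\|^2 .
\end{equation}

Suppose that \eqref{ea} fails. Then there are $\ep_j\to0$ and $v_j$ with $\en{v_j}=1$ for
which its right side tends to zero. A subsequence converges on $Z$ to some $v$, weakly in
$H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The Cauchy--Schwarz inequality for $q$
gives $P_Zv=0$. Moreover $\partial_sv\in L^2$, and $r^\delta v\in L^2$ for all $\delta>0$,
so $v$ is bounded by \eqref{log}. Since $\Phi^*v=0$ and $\pi v=0$, we have $v=0$. Together
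with \eqref{hardy} this gives $\|rv_j\|\to0$, which contradicts \eqref{garding}.

For \eqref{eb}, put $L=|\log\ep|$ and $\zeta=\chi(x)\log x/\log\ep$, so that $\zeta=1$ on
$Z_1$. Write $v=v'+\zeta\theta$ with $\theta=\pi v$. Then $\pi v'=0$ and
$\Phi^*v'=\Phi^*v$. We have $P\theta=O(x|\theta|)$ and
$\partial_s\theta=O(r^\gamma|\theta|)$ for some $0<\gamma<1$. Hence, using \eqref{ims} for
the second estimate,
\[
(P+x^2)(\zeta\theta)=O\big(L^{-1}(x+r)^\gamma|\theta|\big),\qquad
q(\zeta\theta)\ge(cL^{-1}-CL^{-2})|\theta|^2 .
\]
By \eqref{ea} and \eqref{hardy},
\[
\tq(v)+\|xv\|^2\ge c\en{v'}^2+cL^{-1}|\theta|^2-CL^{-1}|\theta|\en{v'}
\ge c'\big(\en{v'}^2+L^{-1}|\theta|^2\big).
\]
Finally $\|x^\delta v'\|\le C_\delta\en{v'}$ and
$\|x^\delta\zeta\theta\|\le C_\delta|\theta|/L$.
\end{proof}

\subsection{The threshold matrix}

Introduce a length $\sigma\in[\ep,1]$, and put
\[
k=\ep/\sigma,\qquad \omega=x/\sigma=k/r,\qquad Q(w)=q(w)+\|\omega w\|^2 .
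\]
Define positive $d\times d$ matrices
\[
S(\ep,\sigma)=\Phi^*(P+\omega^2)^{-1}\Phi,\qquad S_Z(k)=\Phi^*(P_Z+k^2r^{-2})^{-1}\Phi .
\]
In both cases
\begin{equation}\label{var}
\ip{S^{-1}c}{c}=\inf\{Q(w):w\in C_c^\infty,\ \Phi^*w=c\}.
\end{equation}
Let $m(k)$ be the diagonal matrix with entries $m_i=k^{\min(\nu_i,1)}$ if $\nu_i\ne1$, and
$m_i=k|\log k|^{1/2}$ if $\nu_i=1$. Put $\kappa=2\sum\min(\nu_i,1)$.

\begin{lemma}\label{matrix}
\begin{enumerate}
\item[(a)] $S_Z(k)\asymp m(k)^{-2}$ as $k\to0$.
\item[(b)] If {\rm(T1)} holds, then $S(\ep,\sigma)\le Cm(k)^{-2}$.
\item[(c)] If {\rm(T1)} and {\rm(T2)} hold, then $1+S(\ep,\sigma)\asymp m(k)^{-2}$,
uniformly for $\ep\le\sigma\le1$.
\item[(d)] If {\rm(T1)} holds and $S(\ep,1)\ge c\,m(\ep)^{-2}$ for small $\ep$, then
{\rm(T2)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega=k$ on $Z_1$, we have $|\ip w{\phi_i}|^2\le Ck^{-2}Q(w)$. This settles (b) and
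(c) for $k\ge\frac14$. Assume $k<\frac14$, so that $\chi(\omega)=1$ on $Z_1$.

\emph{Upper bounds.} By \eqref{var} we must show that
$|\ip w{\phi_i}|^2\le Cm_i^{-2}Q(w)$. We have just done so if $\nu_i>1$. In general
$\phi_i$ annihilates the null solutions of rate greater than $\nu_i$. By (B1) and (B2)
there is $\xi=O(r^{-\nu_i})$ with $P_Z\xi=\phi_i$. On either $M_\ep$ or $Z$,
\[
P(\chi(\omega)\xi)=\phi_i+f,\qquad f=O(\omega r^{-\nu_i}),\qquad
\operatorname{supp}f\subset\{r\ge2k\}.
\]
It follows that $q(\chi(\omega)\xi)=O(k^{-2\nu_i})$, and
\[
|\ip w{\phi_i}|\le q(w)^{1/2}q(\chi(\omega)\xi)^{1/2}+|\ip wf|\le Ck^{-\nu_i}Q(w)^{1/2}.
\]
This settles $\nu_i<1$. The case $\nu_i=1$ is needed only on $Z$, where $f$ is supported in
$\{2k\le r\le4k\}$. Replacing $k$ by $k'\in[k,\frac14]$ in the cutoff gives
\[
|\ip w{\phi_i}|^2\le C\big(k'^{-2}q(w)+\|w/r\|_{L^2(2k'\le r\le4k')}^2\big).
\]
Summing over dyadic $k'$ yields $|\log k|\,|\ip w{\phi_i}|^2\le Ck^{-2}Q(w)$.

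\emph{Lower bounds.} It suffices to show that $Q(\chi(\omega)\psi_i)\le Cm_i^2$. Direct
integration gives $\|\omega\chi(\omega)\psi_i\|\asymp m_i$, and by \eqref{ims}
\begin{equation}\label{test}
q(\chi(\omega)\psi_i)=\Re\ip{P\psi_i}{\chi(\omega)^2\psi_i}+O(k^{2\nu_i}).
\end{equation}
On $Z$ the first term vanishes, which proves (a). On $M_\ep$ we have
$P\psi_i=O(xr^{\nu_i})$. So the first term differs from its value at $\sigma=1$ by at most
$C\int_{\sigma/4}^1(\ep/x)^{2\nu_i}dx/x=O(k^{2\nu_i})$. At $\sigma=1$ it is
$O(m_i(\ep)^2)$ by (T2). As $\ep\le k$, this proves (c).

\emph{Proof of (d).} Take $\sigma=1$ and $u=\chi(x)\psi_i$. By \eqref{var} there is $w$ with
$\Phi^*(u-w)=0$ and $Q(w)\le Cm_i^2$. Since $(P+x^2)u=O(xr^{\nu_i})$, inequality \eqref{eb}
gives
\[
|Q(u,u-w)|\le C\|x^{1-\delta}r^{\nu_i}\|\,Q(u-w)^{1/2}.
\]
Writing $Q(u)=Q(u,w)+Q(u,u-w)$, we deduce that
$Q(u)\le C(m_i^2+\|x^{1-\delta}r^{\nu_i}\|^2)$. If $\nu_i<1$, take $\delta<1-\nu_i$ to get
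$Q(u)\le Cm_i^2$. If $\nu_i>1$, take $\delta=\frac14$ to get $q(u)=O(\ep^{3/2})$. In that
case, expanding the coefficients in \eqref{test} to first order in $x=\ep/r$ shows that
$q(u)=c_1\ep+O(\ep^2)$. Thus $c_1=0$, and again $q(u)\le Cm_i^2$. Condition (T2) for all of
$\cN$ follows, because the basis is adapted and $q^{1/2}$ is a seminorm.
\end{proof}

\section{Resolvents}

For $\lambda\notin[0,\infty)$ put
\[
\Lambda=\frac{(2+|\lambda|)^2}{\operatorname{dist}(\lambda,[0,\infty))},\qquad
\cL=\tP-\lambda\omega^2,\qquad \tG=\cL^{-1},\qquad G=(P-\lambda\omega^2)^{-1}.
\]
For $a\ge0$ we have
\begin{equation}\label{sector}
(a+1)/(2\Lambda)\le|a-\lambda|\le\Lambda(a+1).
\end{equation}
We first expand $\tG$, for which no decaying null solutions remain, and then pass to $G$.

\subsection{A uniform bound}

Let $\|w\|_j=\|(1+\omega)^jw\|_{H^j}$.

\begin{lemma}\label{bound}
For all $j$ and $\delta>0$ there are $j'$ and $C$ such that
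$\|\tG F\|_j\le C\ep^{-\delta}\Lambda^C\|F\|_{j'}$. The derivatives of $\tG F$ by $D$ and
$\sigma\partial_\sigma$ satisfy the same estimate, with derivatives of $F$ up to the same
order on the right.
\end{lemma}

\begin{proof}
By \eqref{sector},
\begin{equation}\label{coer}
\tq(v)+\|\omega v\|^2\le2\Lambda|\ip{\cL v}v| .
\end{equation}
Let $w=\tG F$. Since $\ep\le x\le\omega$, \eqref{eb} gives
$\|w\|\le C\Lambda\ep^{-\delta}\|F\|$. Next take $v=\omega^jw$ in \eqref{coer}. Here
$\cL v-\omega^jF$ is a first order operator with bounded coefficients applied to $v$, and
$\|v\|_{H^1}^2\le C(\tq(v)+\|v\|^2)$. Therefore
\[
\|\omega^{j+1}w\|\le C\Lambda\big(\|\omega^jF\|+\|\omega^jw\|\big).
\]
Induction on $j$ and interior elliptic estimates prove the first claim. For the second,
differentiate $\cL w=F$. The commutators are bounded from $\|\cdot\|_{j+2}$ to $\|\cdot\|_j$
by $C\Lambda$, and each application of $\tG$ costs an arbitrarily small power of $\ep$.
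\end{proof}

\subsection{Matched expansions}

We let $\ep\to0$ along two kinds of \emph{paths}, with $0<\eta\le\eta_0$ and $\eta_0$ small
and fixed. Each has a \emph{frozen set} $\Omega\subset M_\ep$ which is independent of $\eta$
and contains $Z_1$.
\begin{itemize}
\item \emph{Inner paths.} Fix $\sigma$ and $x_1,r_1\le\frac14$, with $x_1\le\sigma$. Put
$\ep=x_1r_1\eta$ and
\[
\Omega=\{z\in Z:r\ge r_1\}\sqcup\{z\in M_0:x_1\le x\le4\sigma\}.
\]
\item \emph{Outer paths.} Fix $k\le1$. Put $\sigma=\eta$, $\ep=k\eta$ and
$\Omega=\{z\in Z:k/r\le4\}$.
\end{itemize}
The fixed quantities and $\lambda$ are the parameters of Section 3.2. A \emph{source} $f$
is a section $f_0\in C_c^\infty(\Omega)$ independent of $\eta$, multiplied by a fixed smooth
function on $\cS$. The factor allows for ratios of densities; in particular each $\phi_i$
is a source.

\begin{proposition}\label{match}
Assume {\rm(T0)}. Along all paths, $(\tG f)|_\Omega$ is expandable in the supremum norm.
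The constant in each estimate is proportional to some $C^j$ norm of $f_0$.
\end{proposition}

\begin{proof}
Conormality follows from Lemma \ref{bound}, since $M_\ep$ has $g_b$-volume $O(|\log\ep|)$.

\emph{Outer paths.} Let $w=\tG f$, and regard $\chi(x)w$ as a section on $Z$. It satisfies
\[
\cL(\chi(x)w)=f+[P,\chi(x)]w.
\]
The last term is supported where $\omega\ge1/(4\sigma)$. By Lemma \ref{bound} it is
$O(\sigma^N\ep^{-\delta}\Lambda^C)$ for all $N$, with all derivatives and weights.
Differentiate the equation by $\partial_\sigma$, with $k$ and the point of $Z$ fixed. Then
$\omega$ is constant and $x=\sigma\omega$, so $\partial_\sigma^l\cL$ has coefficients
$O(\omega^l)$ for $l\ge1$. By induction and Lemma \ref{bound},
$\|\partial_\sigma^N(\chi(x)w)\|_j=O(\ep^{-\delta}\Lambda^C)$ for all $N$ and $j$. As
$\sigma^N\partial_\sigma^N=\prod_{l<N}(\sigma\partial_\sigma-l)$, the claim follows.

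\emph{Inner paths.} Put $X=x/x_1$, $R=r/r_1$ and $\ell=\log\eta$, so that $XR=\eta$. Let
$\Gamma\subset[0,\infty)$ be the locally finite semigroup generated by $0$, $1$ and the
$\gamma_j$. Call a constant \emph{moderate} if for every $\delta>0$ it is
$O((x_1r_1)^{-\delta}\Lambda^C\|f_0\|_{C^j})$ for some $C$ and $j$.

Let $\cA$ consist of the families which are polyhomogeneous in $(X,R)$ on $\{X,R<2\}$, and
polyhomogeneous in $\eta$ on $\{R\ge1\}\subset Z$ and on $\{X\ge1\}\subset M_0$. We require
index sets independent of the parameters, with exponents in $\Gamma$. We also require that
all coefficient and remainder estimates hold with moderate constants, for all
$\cV$-derivatives and with any weight $(1+\omega)^j$.

We have $f\in\cA$. The coefficients of $P$ are smooth in $(x_1X,r_1R)$, and
$\omega=(x_1/\sigma)X$, so $\cL$ preserves $\cA$. It does not lower exponents. On leading
terms it acts by $\tP_Z$ at $X=0$ and by $P_M-\lambda\omega^2$ at $R=0$.

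Suppose that $F\in\cA$ has all exponents at least $\alpha\in\Gamma$ at both faces. We
construct $\eta^\alpha w\in\cA$ such that $F-\cL(\eta^\alpha w)$ has all exponents greater
than $\alpha$. The terms of exponent zero in $\eta^{-\alpha}F$ at the two faces are
polynomials $F_Z$ and $F_M$ in $\ell$, whose coefficients are sections on $Z$ and $M_0$. We
treat them coefficient by coefficient.

\emph{Step 1: the corner.} The terms of exponent zero in $F_Z$ and $F_M$ agree, and form a
polynomial $F_C$ in $\log X$ and $\ell$ with coefficients in $C^\infty(Y)$. The equation
$(-\partial_s^2+A)w_C=F_C$ has a solution of the same kind: integrate twice on $\ker A$, and
use the finite series $\sum A^{-j-1}\partial_s^{2j}F_C$ on its complement. After subtracting
$\cL(\eta^\alpha\chi(X)\chi(R)w_C)$, we may assume that $F_Z=O(R^\gamma)$ and
$F_M=O(X^\gamma)$ for some $0<\gamma<1$.

\emph{Step 2: the face $Z$.} A decaying solution of $\tP_Zu=0$ has $\tq(u)=0$. Hence
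$\Phi^*u=0$ and $u\in\cN$, so $u=0$. By (B1), $\tP_Z$ maps onto $r^{-\delta}H^j$ for all
small $\delta$. Solve $\tP_Zu=F_Z$, and make $u$ independent of $\delta$ by requiring
$r^2u$ to be orthogonal to the nullspace. Since $r^{-\delta}=r_1^{-\delta}R^{-\delta}$,
(B2) in the variable $R$ gives an expansion with moderate constants, beginning
\[
u=e_0+e_1\log R+\cdots,\qquad e_0,e_1\in\ker A .
\]

\emph{Step 3: the face $M_0$.} We solve $(P_M-\lambda\omega^2)v=F_M$ in the form
$v=-\chi(X)e_1\log X+v'$. The equation for $v'$ has right side $F'=O(X^\gamma)$. Complete
the compactly supported sections in the norm $(\ip{P_Mv}v+\|xv\|^2)^{1/2}$. By letting
$\ep\to0$ in \eqref{ea} and \eqref{hardy}, we see that this norm controls
$\|\partial_sv\|$ on the collar and $\|x^\delta v\|_{H^1}$. The Lax--Milgram lemma and
\eqref{coer} give a solution in the completion with
\[
\|x^\delta v'\|+\|\omega v'\|\le C_\delta\Lambda\|x^{-\delta}F'\|\qquad(0<\delta<\gamma).
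\]
The induction in Lemma \ref{bound} bounds the higher weights in $\omega$. Then (B2) in the
variable $X$ gives an expansion with moderate constants. Because $\partial_sv'\in L^2$, the
term of exponent zero in $v'$ has no logarithm. Thus
\[
v=e_2-e_1\log X+\cdots,\qquad e_2\in\ker A .
\]

\emph{Step 4: matching.} By (T0) we may add to $u$ the element of $\Theta$ with boundary
value $e_2-e_0-\ell e_1$. This does not change $\tP_Zu$, and $u$ is still a polynomial in
$\ell$. Now $u$ also begins with $e_2-e_1\log X$. So
\[
w=\chi(X)u+\chi(R)v-\chi(X)\chi(R)(e_2-e_1\log X)
\]
has leading terms $u$ and $v$ at the two faces. Its exponents are nonnegative and lie in
$\Gamma-\alpha$, so $\eta^\alpha w\in\cA$. This completes the construction.

Starting from $F=f$, finitely many repetitions give $w_N\in\cA$ such that $f-\cL w_N$ has
all exponents greater than $N$. By Lemma \ref{bound},
\[
\tG f-w_N=\tG(f-\cL w_N)=O(\eta^N\ep^{-\delta}\Lambda^C)
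\]
with all derivatives by $D$ and $\cV$. This proves the proposition.
\end{proof}

\subsection{Restoring the null solutions}

\begin{proposition}\label{res}
Assume {\rm(T0)--(T2)}. Then Proposition \ref{match} holds for $G$. The estimates of
Lemma \ref{bound} for $D$-derivatives also hold for $G$, with $\ep^{-\delta}$ replaced by a
fixed power of $\ep^{-1}$.
\end{proposition}

\begin{proof}
The resolvent identity gives
\begin{equation}\label{krein}
G=\tG+\tG\Phi\,T^{-1}\Phi^*\tG,\qquad T=1-\Phi^*\tG\Phi,\qquad T^{-1}=1+\Phi^*G\Phi .
\end{equation}
By the spectral theorem, $\Phi^*G\Phi=\int_0^\infty(a-\lambda)^{-1}d\mu(a)$ for a
nonnegative matrix valued measure $\mu$. At $\lambda=-1$ this is $S=S(\ep,\sigma)$.

Write $\lambda=-|\lambda|e^{i\beta}$ with $|\beta|<\pi$. The arguments of $1$ and of
$(a-\lambda)^{-1}$ lie between $0$ and $-\beta$, and $\cos(\beta/2)\ge1/(2\Lambda)$. By
\eqref{sector}, the matrix $T_1=(1+S)^{-1/2}T^{-1}(1+S)^{-1/2}$ satisfies
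\[
\|T_1\|\le C\Lambda,\qquad \Re(e^{i\beta/2}T_1)\ge c\Lambda^{-2}.
\]
Lemma \ref{matrix}(c) gives $\det(1+S)\asymp k^{-\kappa}$. Therefore
\[
\Lambda^{-C}\le|k^{-\kappa}\det T|\le\Lambda^C .
\]
The matrix $T$ is conormal in $\ep$ for fixed $\sigma$ by Lemma \ref{bound}, and expandable
along all paths by Proposition \ref{match}. So is $k^{-\kappa}$, because $k\ge\ep$. By
Lemma \ref{inverse} and Cramer's rule, so is $T^{-1}$. Both claims now follow from
\eqref{krein}.
\end{proof}

\subsection{Functions of the Laplacian}

For a Schwartz function $g$ on $\R$, let $K_g$ be the kernel of
$x^{-1}g(\sigma^2\Delta')x^{-1}$ with respect to $g_b$. It equals $(xx')^{(n-2)/2}$ times
the kernel of $g(\sigma^2\Delta_\ep)$ with respect to $g_\ep$.

\begin{proposition}\label{func}
Assume {\rm(T0)--(T2)}. There is $C$ such that the following hold where $x,x'\le\sigma$,
with constants bounded by Schwartz seminorms of $g$.
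\begin{enumerate}
\item[(a)] All derivatives of $K_g$ by $D$, by $\sigma\partial_\sigma$ and by $\cV$ in either
point are $O(\ep^{-C})$.
\item[(b)] For each $N$ there is a nonzero polynomial $b$ with real roots such that
$b(\eta\partial_\eta)K_g(z,z')=O(\eta^N\ep^{-C})$, for all $g$ and along every path whose
frozen set contains $z$ and $B(z')$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS} reads
\[
K_g=\frac1{\pi\sigma^2}\int_{\mathbb C}\bar\partial\tilde g(\lambda)\,G(\lambda)\,d^2\lambda .
\]
For any $j$, the almost analytic extension $\tilde g$ can be chosen so that
$\int\Lambda^j|\bar\partial\tilde g|$ is bounded by a seminorm of $g$. So the estimates of
Proposition \ref{res} pass to $K_g$ applied to smooth sources.

In particular, $D^lK_g$ is $O(\ep^{-C})$ in a negative Sobolev norm on $B(z)\times B(z')$,
whose order depends on $l$ but not on $g$. Let $P_{z'}$ be the transpose of $P$ in the second
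point, and put $g_1(a)=ag(a)$. We have the elliptic equation
\[
(P_z+P_{z'})K_g=\big(\omega(z)^2+\omega(z')^2\big)K_{g_1}.
\]
Apply $D^l$ and use interior regularity, by induction on $l$ and then on the Sobolev order,
for all $g$ at once. No further power of $\ep$ is lost. Since
$\sigma\partial_\sigma K_g=K_{2ag'}$, this proves (a).

Similarly, for suitable $b$, the section $b(\eta\partial_\eta)K_g(z,\cdot)$ is
$O(\eta^{2N}\ep^{-C})$ in some $H^{-j}(B(z'))$. By (a) it is $O(\ep^{-C})$ in $H^{j+2n}$.
It is therefore $O(\eta^N\ep^{-C})$ in $H^n$ on a smaller ball, which proves (b).
\end{proof}

\section{Spectral Convergence}

\begin{proof}[Proof of Theorem \ref{spec}]
Take $\sigma=1$, $\lambda=-1$ and $m=m(\ep)$. By \eqref{krein},
\begin{equation}\label{split}
(\Delta'+1)^{-1}=x\tG x+JWJ^*,\qquad J=x\tG\Phi\,m^{-1},\qquad W=mT^{-1}m .
\end{equation}
Cutting along $x=\sqrt\ep$ embeds $L^2(M_\ep)$ in $L^2(M_0)\oplus L^2(Z)$, isometrically
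after multiplication by a factor $1+O(\sqrt\ep)$. We show that each factor in \eqref{split}
converges in norm.

By \eqref{eb}, $\|1_{\{x<a\}}x\tG x\|\le Ca^{1/2}$. On $\{x\ge a\}$ the operators $x\tG x$
are uniformly bounded into $H^1$. For compactly supported sources on $M_0$, Step 3 of
Proposition \ref{match} identifies the limit as the Friedrichs resolvent
$(\Delta_F+1)^{-1}$. By Rellich's lemma and self-adjointness,
$x\tG x\to(\Delta_F+1)^{-1}\oplus0$ in norm.

The matrix $W$ is polyhomogeneous in $\ep$, and $W\asymp1$ by Lemma \ref{matrix}(c). So it
has a positive definite limit $W_0$. The left side of \eqref{split} is at most $1$, so the
columns $J_i$ are bounded in $L^2$. They are polyhomogeneous on $\cS$, by the proof of
Proposition \ref{match} with $x_1=r_1=\frac14$. The $L^2$ bound excludes negative exponents,
and logarithms at exponent zero, at both faces. It also forces the leading coefficients
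$J_i^M$ and $J_i^Z$ to lie in $L^2$, hence to vanish at the corner. Thus
$J_i\to(J_i^M,J_i^Z)$ in $L^2$. Since $\tP_Z\psi_i=\phi_i$, the construction of $\tG\phi_i$
may be started with $u=\psi_i$ and $v=0$. Therefore $J_i^Z=\psi_i/r$ if $\nu_i>1$, and
$J_i^Z=0$ if $\nu_i<1$.

The sections $\psi_i/r$ with $\nu_i>1$ span the $L^2$ nullspace of $rP_Zr$, which is
unitarily equivalent to $\Delta_Z$. Hence the limit $G_*$ of \eqref{split} is a compact
nonnegative operator on $L^2(M_0)\oplus\ker_{L^2}\Delta_Z$, extended by zero. It is
injective on that space. Indeed, if its quadratic form vanishes at $(u,v)$, the first term
of \eqref{split} gives $u=0$, and the second then gives $v=0$.

Put $\Delta_*=G_*^{-1}-1$. Norm convergence gives convergence of the eigenvalues with
multiplicity. Passing to the limit in $(\Delta'+1)^{-1}(\Delta'+1)f=f$ shows that
$\Delta_*$ extends $\Delta_0$. If $\cN=0$, the second term of \eqref{split} is absent and
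$\Delta_*=\Delta_F$.

Finally let $g\in C_c^\infty(\R)$. Apply Proposition \ref{func} on the diagonal, with
$\sigma=1$. Use $(x_1,r_1)=(x/4,1/4)$ near the face $M_0$, and $(x_1,r_1)=(1/4,r/4)$ near
the face $\bar Z$. Together with interpolation, this shows that $K_g(z,z)$ is
polyhomogeneous on $\cS$. Pushforward by a $b$-fibration preserves polyhomogeneity when no
boundary hypersurface maps onto the interior \cite{Me1}. Applied to $\ep:\cS\to[0,\ep_0]$,
this shows that $\operatorname{Tr}g(\Delta_\ep)$ is polyhomogeneous. Choose $g(a)=a^j$ near
one eigenvalue of $\Delta_*$, and $g=0$ near the others. We obtain the power sums of the
cluster, and hence all its symmetric polynomials.
\end{proof}

\section{Heat Kernel Convergence}

We now prove Theorem \ref{heat}. Its second limit holds for every Laplace family. Indeed,
$\ep^2\Delta_\ep f\to\Delta_Zf$ for $f\in C_c^\infty(Z)$, and these sections form a core
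because $Z$ is complete and $\Delta_Z\ge0$. So the semigroups converge strongly, and
interior regularity gives convergence of the kernels. Under (T0)--(T2), the first limit
follows in the same way from Section 6.

\subsection{The threshold conditions are sufficient}

Put $U=(xx')^{(n-2)/2}(H_\ep-\Hl)$. At a given point take $\sigma=\max(x,x',h)$ and
$\tau=t/\sigma^2\le1$. On $[0,\infty)$ the function $e^{-\tau a}$ agrees with a Schwartz
function whose seminorms, and those of its $\tau\partial_\tau$-derivatives, grow
polynomially in $1/\tau$. Proposition \ref{func}(a) and the formula for $\Hl$ give
\begin{equation}\label{h1}
\cD U=O(\ep^{-C}\tau^{-C(\cD)}).
\end{equation}

Suppose that $\eta_I$ is small, and that either $h\notin I$ or $I$ contains all four scales.
In the first case, the flow of $V_I$ is the inner path with
\[
x_1=\tfrac14(\text{smallest scale not in }I),\qquad
r_1=\tfrac14\,\ep/(\text{largest scale in }I),\qquad \eta=16\eta_I.
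\]
In the second case it is an outer path with $\eta=\eta_I$. In both cases $\tau$ is constant
along the path, so Proposition \ref{func}(b) applies to $H_\ep$. The kernel $\Hl$ vanishes
here unless $I=\{\ep\}$ or $I$ contains all four scales. In those two cases it has a Taylor
expansion in $r(z')$ or in $x'$ respectively, apart from a fixed power of $x'$. Hence for
every $N$ there is $b$ with
\begin{equation}\label{h2}
b(V_I)U=O(\eta_I^N\ep^{-C}\tau^{-C(N)}).
\end{equation}

To remove the powers of $\tau$, we show that
\begin{equation}\label{h3}
U=O(\ep^{-C}\tau^N)\quad\text{for all }N .
\end{equation}
By \eqref{h1} we may assume $\tau<\frac1{16}$, so that $\sigma=\max(x,x')$. Elliptic
estimates bound the value of a section $u$ at $z$ by
$\ep^{-C}\sum_{j\le n}\|\Delta_\ep^ju\|_{L^2(B(z),g_\ep)}$. If $x\le4x'$, apply this to
Duhamel's formula
\[
(H_\ep-\Hl)(t,\cdot,z')=-x'^{-n-2}\int_0^te^{-(t-t_1)\Delta_\ep}F^{\rm loc}(t_1)\,dt_1 .
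\]
The semigroup is a contraction which commutes with $\Delta_\ep$, and $F^{\rm loc}$ is
$O(\tau^N)$ with all $\cV$-derivatives, so \eqref{h3} follows. If $x>4x'$, then $\Hl=0$, and
the balls $B(z)$ and $B(z')$ are at $g_\ep$-distance at least $c\sigma$. By finite
propagation speed \cite{CGT}, the norm of $\Delta_\ep^je^{-t\Delta_\ep}$ between their
$L^2$ spaces is $O(\sigma^{-2j}\tau^N)$. The elliptic estimate in both variables gives
\eqref{h3} again.

Interpolating between \eqref{h1} and \eqref{h3} gives
\begin{equation}\label{h4}
\cD U=O(\ep^{-C}\tau^N)\quad\text{for all }\cD\text{ and }N .
\end{equation}
The geometric mean of \eqref{h2} and \eqref{h4} gives $b(V_I)U=O(\eta_I^{N/2}\ep^{-C})$.
One more interpolation bounds all its derivatives by $O(\eta_I^{N/4}\ep^{-C})$. This is
\eqref{phg} at the faces considered. At each remaining face, $I$ contains $h$ and omits $x$
or $x'$. There $\tau\le\eta_I^2$, so $U$ vanishes to infinite order by \eqref{h4}. Thus
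$H_\ep$ is polyhomogeneous on the heat space.

On the diagonal $\Hl=t^{-n/2}a$, so $H_\ep(t,z,z)$ is polyhomogeneous in the three scales
$\ep,x,h$. Forgetting $z$ is a $b$-fibration onto the blown up quadrant, which sends the face
$I$ onto the face $I\cap\{\ep,h\}$. The statement about the trace follows by pushforward.

\subsection{The threshold conditions are necessary}

Assume that $H_\ep$ is polyhomogeneous. We use this only for $z,z'$ in compact subsets
of $Z$. For $f,f'\in C_c^\infty(Z)$, the function $\ip{e^{-t\Delta'}rf}{rf'}$ is bounded,
and polyhomogeneous in $(\ep/h,h)$ for small $\ep/h$. Its restriction to $h=0$ is
$\ip{e^{-t_1rP_Zr}rf}{rf'}$, where $t_1=t/\ep^2$. This restriction therefore has a
polyhomogeneous expansion as $t_1\to\infty$. Taking the Laplace transform, we find that
\begin{equation}\label{low}
\ip{(P_Z+k^2r^{-2})^{-1}f}{f'}\ \text{ has an expansion in terms }k^\alpha\log^lk,\ l\ge0,
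\text{ as }k\to0 .
\end{equation}

\subsubsection{Condition (T1)}

By Lemma \ref{matrix}(a), $\det(1+S_Z(k))\asymp k^{-\kappa}|\log k|^{-d_1}$, where $d_1$ is
the number of $i$ with $\nu_i=1$. By \eqref{low} this forces $d_1=0$. The leading term of
the determinant then has no logarithm, so $(1+S_Z)^{-1}$ also has an expansion. By the
resolvent identity, \eqref{low} holds for $\tP_Z$ as well.

\subsubsection{Condition (T0)}

Suppose that a unit vector $e\in\ker A$ is orthogonal to the boundary values of $\Theta$. By
(B1), for small $\gamma>0$ the range of $P_Z$ on $r^\gamma H^2$ has a complement consisting
of sections in $C_c^\infty(Z)$. We may therefore correct $\chi(r)e$ to a section
$u=e+O(r^\gamma)$ such that $f=\tP_Zu$ has compact support. The variational formula for the
inverse gives
\[
\mathcal I(k):=\ip fu-\ip{(\tP_Z+k^2r^{-2})^{-1}f}f
=\inf_{w\in C_c^\infty(Z)}\big(\tq(u-w)+k^2\|w/r\|^2\big).
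\]
Here $\tq(v)=\ip{\tP_Zv}v$ converges for all $v=e'+O(r^\gamma)$ with $e'\in\ker A$. We show
that $\mathcal I(k)\asymp1/|\log k|$, which contradicts \eqref{low} for $\tP_Z$.

For the upper bound take $w=\zeta u$, where $\zeta=1$ on $Z_1\cup\operatorname{supp}f$ and
$\zeta$ decreases to $0$ at $r=\sqrt k$ with $|d\zeta|=O(1/|\log k|)$. Then use \eqref{ims}.

For the lower bound, let $\theta=\pi(u-w)$ and $v=u-w-\theta$. Then $\tq(v)=\tq(u-w)$ by
Green's formula. Inequality \eqref{ea} holds on $Z$ for compactly supported sections, by
letting $\ep\to0$, and extends to $v$ by \eqref{ims} with slowly varying cutoffs. So
$\en v^2\le C\tq(v)$. On the annulus $\{k\le r\le2k\}$ we get
\[
\|u-\theta\|^2\le2\|v\|^2+2\|w\|^2\le C|\log k|\,\tq(u-w)+Ck^2\|w/r\|^2 .
\]
Since $e$ is orthogonal to the boundary value of $\theta$, the left side is at least
$c(1+|\theta|)^2$ for small $k$. Hence $\mathcal I(k)\ge c/|\log k|$.

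\subsubsection{Condition (T2)}

We may assume $d>0$. Let $k=\ep/h$, and consider the nonnegative matrix
\[
\mathcal U(k,h)=(r\Phi)^*e^{-h^2\Delta'}(r\Phi).
\]
Let $\mu$ be the matrix spectral measure of $rP_Zr$ for the vectors $r\phi_i$. Then
\[
S_Z(k)=\int(a+k^2)^{-1}d\mu(a),\qquad \mathcal U(k,0)=\int e^{-a/k^2}d\mu(a).
\]
Splitting the first integral at $a=N^2k^2$ gives
\[
S_Z(k)-2S_Z(Nk)\le e^{N^2}k^{-2}\,\mathcal U(k,0).
\]
For a large fixed $N$, the left side is at least $c\,m(k)^{-2}$, by Lemma \ref{matrix}(a)
and (T1). So the nonnegative polyhomogeneous function
\[
\mathcal W(k,h)=k^\kappa\det\big(k^{-2}\mathcal U(k,h)\big)
\]
satisfies $\mathcal W(k,0)\ge c$ for small $k$. Its expansion in $k$ thus has a term of
exponent at most $0$ whose coefficient is nonzero at $h=0$. As the expansion is joint, this
coefficient is nonzero at some fixed $h>0$. For that $h$ we have $\mathcal W(k,h)\ge c$ for
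small $k$.

Now $(a+1)^{-1}\ge c_he^{-h^2a}$ for $a\ge0$, so
\[
S(\ep,1)=\ep^{-2}(r\Phi)^*(\Delta'+1)^{-1}(r\Phi)\ge c_h\ep^{-2}\,\mathcal U(\ep/h,h).
\]
Hence the positive matrix $m(\ep)S(\ep,1)m(\ep)$ has determinant bounded below. It is bounded
above by Lemma \ref{matrix}(b), so it is bounded below. Lemma \ref{matrix}(d) gives (T2).
This completes the proof of Theorem \ref{heat}. \qed

\medskip
\noindent\textbf{Remark.} Under (T0)--(T2), and with $\Delta_\ep\ge0$, the expansions
persist for $t\ge1$ with constants which grow at most polynomially in $t$. This follows from
Proposition \ref{func} with $\sigma=1$, since $e^{-ta}$ extends from $[0,\infty)$ to a
Schwartz function with seminorms polynomial in $t$.

\section{The Hodge Laplacian}

\begin{proof}[Proof of Theorem \ref{hodge}]
The Hodge Laplacian is the square of $d+d^*$. By the first remark in Section 4.1, (T2) holds
in every degree, and the forms corresponding to bounded solutions of $P_Z\psi=0$ are closed
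and coclosed. The same cutoff argument shows that the forms on the exact cone corresponding
to $\ker A$ are closed and coclosed. It remains to decide (T1) and (T0).

\emph{Rate one occurs only in degree $n/2$.} Put $\beta=n/2-p$. A $p$-form of rate $1$ has
leading term
\[
\rho^{-\beta}\Big(\alpha+\frac{d\rho}\rho\wedge\alpha'\Big),
\]
where $\alpha$ and $\alpha'$ are forms on $Y$, not both zero. This term is closed and
coclosed on the cone, which means that
\[
d\alpha=0,\qquad d^*\alpha'=0,\qquad d\alpha'=-\beta\alpha,\qquad d^*\alpha=\beta\alpha' .
\]
Thus $-\beta\|\alpha\|^2=\ip{d\alpha'}\alpha=\beta\|\alpha'\|^2$. It follows that $\beta=0$
and that $\alpha$ and $\alpha'$ are harmonic.

\emph{If {\rm(T0)} fails in degree $p$, then {\rm(T1)} fails in degree $p+1$ or $p-1$.}
Suppose that $e\in\ker A$ is not a boundary value. By (B1), $P_Z(\chi(r)e)$ pairs
nontrivially with a null solution $\psi$ of the form \eqref{log}. By Green's formula the
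pairing is $\pm\ip e{e_1}$, so $e_1\ne0$. Let $u$ be the form corresponding to $\psi$, and
let $\hat e_1$ be the form on the cone corresponding to $e_1$. The forms $du$ and $d^*u$
are null solutions. Since elements of $\ker A$ are closed and coclosed,
\[
du=-\rho^{-1}d\rho\wedge\hat e_1+O(\rho^{-n/2-\gamma}),\qquad
d^*u=\rho^{-1}\iota_{\partial_\rho}\hat e_1+O(\rho^{-n/2-\gamma})
\]
for some $\gamma>0$. The two displayed terms cannot both vanish, so one of these forms has
rate $1$.

Consequently (T1) can fail only for $p=n/2$, and (T0) only for $p=n/2\pm1$. With
Theorem \ref{heat}, this proves part 1. For part 2, let $n=2l$.

Suppose that $H^{l-1}(Z)\to H^{l-1}(Y)$ is onto, and let $u$ be an $l$-form of rate $1$,
with $\alpha$ and $\alpha'$ as above. Extend $\alpha'$ to a closed form $v$ on $Z$ which
equals the pullback of $\alpha'$ near infinity. By Stokes' theorem,
\[
0=\int_{\rho\le\rho_0}d(v\wedge*u)=\int_{\rho=\rho_0}v\wedge*u\longrightarrow\pm\|\alpha'\|^2
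\qquad(\rho_0\to\infty).
\]
So $\alpha'=0$. The same argument for $*u$ gives $\alpha=0$, a contradiction. Hence (T1)
holds in every degree, and therefore so does (T0).

Suppose instead that the class of a harmonic $(l-1)$-form $e$ on $Y$ is not in the image.
Its pullback to the cone is harmonic and has size $\rho^{-(n-2)/2}$, so $e\in\ker A$. A null
solution with this leading term would be closed, and its restrictions to $\{\rho=\rho_0\}$
would converge to $e$. This would put the class of $e$ in the image. Thus (T0) fails in
degree $l-1$, and by the Hodge star it fails in degree $l+1$. By the two claims above, (T1)
fails in degree $l$. By Theorem \ref{heat}, the heat kernel is not polyhomogeneous in any of
these three degrees.
\end{proof}

\end{document}
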